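\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Variations of K\"ahler-Einstein metrics]{Strict positivity and rigidity of variations of K\"ahler-Einstein metrics on arbitrary bounded pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complete K\"ahler-Einstein metrics on the slices of a bounded pseudoconvex domain, in all dimensions and without boundary regularity. One strongly pseudoconvex point on the boundary of a connected slice makes the geodesic curvature strictly positive along the whole slice. If all slices are connected, the geodesic curvature is locally comparable to a measure on the base, which vanishes exactly where the family is locally trivial. For smooth families of strongly pseudoconvex domains we answer a question of Choi and give a necessary and sufficient boundary condition for strict plurisubharmonicity.
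\end{abstract}

\maketitle

\section{Introduction}

Let $x=(z,s)$ denote a point of $\CC^n\times\CC^m$, where $n,m\ge1$, and let $\pi(z,s)=s$. We regard a bounded pseudoconvex domain $D\subset\CC^n\times\CC^m$ as the family of its slices $D_s=\{z:(z,s)\in D\}$. By the work of Cheng and Yau \cite{CY} and Mok and Yau \cite{MY}, every component of $D_s$ carries a unique complete K\"ahler-Einstein metric $h_{\alpha\bar\beta}(z,s)$ of Ricci curvature $-(n+1)$. The function
\[
h(z,s)=\frac1{n+1}\log\det\big(h_{\alpha\bar\beta}(z,s)\big)
\]
is a potential of this metric on each slice. It is plurisubharmonic on $D$, by Kizuka \cite{Kizuka} for $n=1$ (see also \cite{MaYa}) and by Choi \cite{Choi2} and Tsuji \cite{Tsuji} in general. It need not be continuous: for $D=\{\abs z<e^{-\phi(s)}\}\subset\CC^2$ with $\phi$ bounded and subharmonic, $h(0,s)=\phi(s)$.

Strict plurisubharmonicity has been studied for \emph{smooth families}. By this we mean that the slices are connected and that, over $\pi(D)$, the domain has a smooth defining function $\varphi$ with $(\varphi_{\alpha\bar\beta})>0$ on $\bar D$ and $\partial_z\varphi\ne0$ on $\partial D$. Then $h$ is smooth \cite{Choi1}. For such families Choi proved that $h$ is strictly plurisubharmonic near $D_s$ if $n\ge2$ and \emph{every} point of $\partial D_s$ is a strongly pseudoconvex boundary point of $D$ \cite[Theorems 1.1 and 3.1]{Choi2}. For $n\ge3$ he showed that one such point is enough \cite{Choi1}, and he asked about the remaining case \cite[Question 6.1]{Choi2}. Choi and Yoo carried the strongly pseudoconvex case over to K\"ahler manifolds \cite{ChoiYoo1}. Further semipositivity theorems are in \cite{ChoiYoo2,DT,LPWZ}. Curvature formulas, strict positivity and flatness criteria for the Bergman spaces of smooth families are in \cite{Wang,Qin}.

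In this paper the slices are neither smooth nor strongly pseudoconvex. We call $p\in\partial D$ a \emph{strongly pseudoconvex boundary point} if, near $p$, we have $D=\{\rho<0\}$ for a continuous strictly plurisubharmonic function $\rho$. As usual, a function is strictly plurisubharmonic if locally it remains plurisubharmonic after subtracting $\eps\abs x^2$ for some $\eps>0$.

\begin{theorem}\label{T:strict}
Let $D$ be a bounded pseudoconvex domain and $\Omega$ a component of $D_{s_0}$. Suppose that $\partial\Omega\times\{s_0\}$ contains a strongly pseudoconvex boundary point of $D$.
\begin{itemize}
\item[(i)] Each point of $\Omega\times\{s_0\}$ has a neighborhood on which $h-\eps\abs s^2$ is plurisubharmonic for some $\eps>0$.
\item[(ii)] Suppose also that, over a neighborhood $V$ of $s_0$, we have $D=\{\varphi<0\}$ for a Lipschitz function $\varphi$ on $\CC^n\times V$ which is plurisubharmonic on each slice $D_s$. Then $h$ is strictly plurisubharmonic near $\Omega\times\{s_0\}$.
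\end{itemize}
\end{theorem}

When $h$ is of class $C^2$, conclusion (i) already amounts to strict plurisubharmonicity. The hypothesis of (ii) holds for smooth families, for convex domains, and for domains with a Lipschitz plurisubharmonic defining function. Thus Theorem \ref{T:strict} contains Choi's theorems and answers his question. In Section \ref{S:example} we show that (ii) is false if ``Lipschitz'' is replaced by ``continuous''.

Conclusion (i) says that the geodesic curvature of $H=\sqrt{-1}\partial\bar\partial h$ is locally bounded below by a positive constant. We shall see that for any $D$ the geodesic curvature in a direction $\xi\in\CC^m$ is a well-defined positive measure $c_\xi(H)$ on $D$. The next theorem describes it without any hypothesis on the boundary.

\begin{theorem}\label{T:rigidity}
Let $D$ be a bounded pseudoconvex domain with connected slices. There are positive measures $\mu_\xi=\sum\mu_{j\bar k}\xi^j\bar\xi^k$, $\xi\in\CC^m$, on $\pi(D)$ with the following properties.
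\begin{itemize}
\item[(i)] On each compact subset of $D$, for a constant $C$ independent of $\xi$,
\[
C^{-1}\,dV_z\otimes\mu_\xi\le c_\xi(H)\le C\,dV_z\otimes\mu_\xi .
\]
\item[(ii)] The family is locally holomorphically trivial over an open set $V\subset\pi(D)$ if and only if all $\mu_\xi$ vanish on $V$.
\end{itemize}
\end{theorem}

So a positive lower bound for the geodesic curvature near one point of a slice gives such a bound near every point of that slice. Likewise, if the geodesic curvature vanishes on an open subset of $D$, the family is locally trivial over the projection of that set. Choi proved that vanishing geodesic curvature implies local triviality for smooth families with $n\ge3$ \cite[Theorem 1.3]{Choi2}.

Finally, in the setting of \cite{Choi2} we determine exactly when $h$ is strictly plurisubharmonic. Let $\mathcal L\varphi$ denote the Levi form of $\varphi$.

\begin{theorem}\label{T:criterion}
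Let $n\ge2$ and $m=1$, and let the pseudoconvex domain $D$ be a smooth family. For each $s_0\in\pi(D)$ exactly one of the following holds.
\begin{itemize}
\item[(a)] $h$ is strictly plurisubharmonic near $D_{s_0}$.
\item[(b)] There is a vector field $v=\partial/\partial s+a^\alpha(z)\,\partial/\partial z^\alpha$, with coefficients holomorphic in $D_{s_0}$ and smooth on $\bar D_{s_0}$, such that
\[
v\varphi=0\quad\text{and}\quad\mathcal L\varphi(v,\bar v)=0\quad\text{on }\partial D_{s_0}.
\]
\end{itemize}
In case (b) the geodesic curvature vanishes identically on $D_{s_0}$.
\end{theorem}

Theorems \ref{T:strict} and \ref{T:rigidity} do not use boundary asymptotics of $c_\xi(H)$. For the first, we push $\partial D$ outward near one point and use plurisubharmonicity in the parameter of this deformation. For the second, we extend Schumacher's elliptic equation \cite{Schumacher} to measures. As in \cite{Choi2}, the trivialization is the flow of the horizontal lift, but here the flow is complete because the metrics are. For bounded geodesics on compact manifolds, Berndtsson \cite{Berndtsson} obtained a holomorphic vector field from vanishing curvature in a similar spirit.
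\medskip

Greek indices refer to $z$, the indices $j,k$ refer to $s$, and repeated indices are summed. Subscripts denote derivatives, and $h_\xi=\xi^j\,\partial h/\partial s^j$. We write $dV$ for Lebesgue measure and $\abs{\,\cdot\,}_h$ for norms in the metric of a slice. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}

\subsection{K\"ahler-Einstein potentials}
For a bounded pseudoconvex open set $\Omega\subset\CC^n$, let $h_\Omega$ be the potential of the complete K\"ahler-Einstein metrics of its components, so that
\begin{equation}\label{E:MA}
\det\big((h_\Omega)_{\alpha\bar\beta}\big)=e^{(n+1)h_\Omega}.
\end{equation}
We use four facts from \cite{CY,MY,Yau}. The first and third are Schwarz lemmas, and $B_R$ denotes a ball of radius $R$.
\begin{itemize}
\item[(P1)] If $F:\Omega'\to\Omega$ is holomorphic, then $h_\Omega\circ F+\frac1{n+1}\log\abs{\det F'}^2\le h_{\Omega'}$, with equality if $F$ is biholomorphic. In particular $h_\Omega\le h_{\Omega'}$ if $\Omega'\subset\Omega$.
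\item[(P2)] If $\Omega_k$ increases to $\Omega$, then $h_{\Omega_k}$ decreases to $h_\Omega$.
\item[(P3)] If $\Omega\subset B_R$, then $\big((h_\Omega)_{\alpha\bar\beta}\big)\ge c(n,R)I$.
\item[(P4)] If $\Omega$ has a smooth defining function $\varphi$ which is strictly plurisubharmonic on $\bar\Omega$, then $h_\Omega+\log(-\varphi)$ is bounded, and the complex Hessians of $h_\Omega$ and $-\log(-\varphi)$ are uniformly equivalent.
\end{itemize}

\begin{lemma}\label{L:interior}
Let $G'\Subset G$ be domains, and let $\Omega,\Omega'\subset B_R$ be pseudoconvex open sets containing $G$. Put $w=h_{\Omega'}-h_\Omega$. With $C$ depending only on $n,k,R,G,G'$,
\begin{itemize}
\item[(a)] $\norm{h_\Omega}_{C^k(G')}\le C$;
\item[(b)] $\norm w_{C^k(G')}\le C\norm w_{L^2(G)}$;
\item[(c)] $\sup_{G'}w\le C\inf_{G'}w$, provided $w\ge0$ on $G$.
\end{itemize}
\end{lemma}

\begin{proof}
By (P1), comparison with $B_R$ and with balls in $G$ bounds $h_\Omega$ on compact subsets of $G$. By \eqref{E:MA} and (P3), its complex Hessian is bounded above and below there. The complex Evans-Krylov estimate \cite{YuWang} and Schauder theory give (a). Subtracting the logarithms of the two equations \eqref{E:MA} gives $g^{\bar\beta\alpha}w_{\alpha\bar\beta}=(n+1)w$, where $(g^{\bar\beta\alpha})$ is the average of the inverse matrices along the segment joining the two Hessians. By (a), this equation is locally uniformly elliptic, with uniform bounds on all derivatives of its coefficients. Interior estimates and Harnack's inequality give (b) and (c).
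\end{proof}

\subsection{Plurisubharmonicity of the variation}
The following result is due to Choi and Tsuji. We need it for slices that may be singular or disconnected, so we include a proof that covers them directly. It combines disc functionals as in \cite{Poletsky} with matrix factorization as used in complex interpolation \cite{CS}.

\begin{proposition}[\cite{Choi2,Tsuji}]\label{P:psh}
For every bounded pseudoconvex open set $D\subset\CC^n\times\CC^m$, the function $h$ is plurisubharmonic.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\Omega$ be as in (P4) and put $b=h_\Omega$. We claim that there are $r_0,C>0$ with the following property. If $z\in\Omega$, $\abs w_b=1$ at $z$, and $\abs\tau\le r_0$, then $z+\tau w\in\Omega$ and $\abs{b(z+\tau w)-b(z)}\le C$. Moreover
\begin{equation}\label{E:Taylor}
\frac1{2\pi}\int_0^{2\pi}b(z+re^{i\theta}w)\,d\theta\le b(z)+r^2+Cr^3\qquad(r\le r_0).
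\end{equation}
By (P4), $\abs w_b^2$ is comparable to $\abs w^2/\abs\varphi+\abs{\partial\varphi(w)}^2/\varphi^2$. Hence, on the ellipsoid $\{z+w:\abs w_b<2r_0\}$,
\[
\abs{\varphi-\varphi(z)}\le Cr_0\abs{\varphi(z)},\qquad
\abs{\partial\varphi-\partial\varphi(z)}\le Cr_0\abs{\varphi(z)}^{1/2}.
\]
For small $r_0$ the ellipsoid therefore lies in $\Omega$, and on it $b-b(z)$ is bounded and the Hessian of $b$ is comparable to its value at $z$. In affine coordinates that are orthonormal at $z$, the function $b-b(z)$ solves \eqref{E:MA} on $B_{2r_0}$ with uniform ellipticity. As in Lemma \ref{L:interior}, it has a uniform $C^3$ bound on $B_{r_0}$. Taylor's formula gives the claim.

\emph{Step 2.} If $\Omega\Subset D_s$, then $\Omega\subset D_{s'}$ for $s'$ near $s$. So $h$ is upper semicontinuous by (P1) and (P2). It is plurisubharmonic on slices. After restricting to a line in the base and making an affine change of variables, it remains to treat the following situation: $m=1$, and $D$ contains $\{0\}\times\bar U$, where $U$ is the unit disc. We must show that $h(0,0)\le\int_\TT\beta\,d\sigma$ for every continuous $\beta>h(0,\cdot)$ on $\TT=\partial U$. Here $\sigma$ is normalized arc length.

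By (P2) and compactness, there are domains $\Omega_s\ni0$, $s\in\TT$, as in (P4), which are constant on each of finitely many arcs, such that $b_s=h_{\Omega_s}$ satisfies $b_s(0)<\beta(s)$ and $\bigcup_s\Omega_s\times\{s\}\Subset D$. Let $\psi$ be a continuous plurisubharmonic exhaustion of $D$. Choose $N$ so that $E=\{\psi\le N\}$ contains this union and $\{0\}\times\bar U$. Let $\mathcal A$ be the set of holomorphic maps $\gamma:U\to\CC^n$ with graph in $E$, whose radial limits satisfy $\gamma(s)\in\Omega_s$ almost everywhere, and for which
\[
J(\gamma)=\int_\TT b_s(\gamma(s))\,d\sigma-h(\gamma(0),0)
\]
is finite. The zero map belongs to $\mathcal A$, and $J$ is bounded below. It suffices to prove that $\inf J\ge0$.

\emph{Step 3.} Suppose that $\inf J<-\delta<0$, and take $\gamma\in\mathcal A$ with $J(\gamma)\le-\delta$. Let $w^*P(s)w$ be the Hermitian form of the metric of $\Omega_s$ at $\gamma(s)$, and $w^*P_0w$ that of $D_0$ at $\gamma(0)$. Then $P^{-1}$ is bounded by (P3), and $\log\det P=(n+1)b_s(\gamma(s))$ is integrable. By the Wiener-Masani factorization theorem \cite{WM}, there is a bounded holomorphic matrix function $M$ on $U$ with
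\[
MM^*=P^{-1}\ \text{ a.e. on }\TT,\qquad\log\abs{\det M(0)}^2=-\int_\TT\log\det P\,d\sigma .
\]
Thus $\det\big(M(0)^*P_0M(0)\big)=e^{-(n+1)J(\gamma)}\ge e^{n\delta}$. So for some unit vector $e$, the map $w=Me$ satisfies $w^*Pw=1$ a.e. on $\TT$ and $w(0)^*P_0w(0)\ge e^\delta$. Also $\abs w\le C$ on $U$, with $C$ independent of $\gamma$.

Let $\abs\tau\le r_0$, with $r_0$ small and independent of $\gamma$. The graph of $\gamma+\tau w$ lies in a compact subset of $D$, and by Step 1 its boundary values lie in $\Omega_s$. The maximum principle for $\psi$ shows that the graph lies in $E$. Hence $\gamma+\tau w\in\mathcal A$. By \eqref{E:Taylor} and Taylor's formula for $h(\cdot,0)$, the mean of $J(\gamma+\tau w)$ over $\abs\tau=r$ is at most
\[
J(\gamma)-(e^\delta-1)r^2+Cr^3 .
\]
For a fixed small $r$, this lowers $J$ by an amount independent of $\gamma$. That is impossible when $J(\gamma)$ is close to $\inf J$.
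\end{proof}

\begin{corollary}\label{C:convex}
Let $\Omega\subset B_R$ be pseudoconvex and let $\varphi<0$ be plurisubharmonic on $\Omega$. Suppose that $\varphi<-t_0<0$ on a ball of radius $d$ in $\Omega$ centered at $z$. Then
\[
h_{\{\varphi<-t\}}(z)\le h_\Omega(z)+C(n,R,d,t_0)\,t\qquad(0\le t\le t_0).
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{P:psh} to $\{(z',\tau):z'\in\Omega,\ \abs\tau<t_0+1,\ \varphi(z')+\re\tau<0\}$. It shows that the left side is convex in $t$. Its values at $t=0$ and $t=t_0$ are bounded by (P1).
\end{proof}

\subsection{Horizontal lifts and geodesic curvatures of nonsmooth families}
By Lemma \ref{L:interior}(a), every $z$-derivative of $h$ is a locally bounded Borel function, defined at every point of $D$. A locally bounded plurisubharmonic function lies in $W^{1,2}_\loc$. Applying Lemma \ref{L:interior}(b) to difference quotients in $s$, we find that
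\begin{equation}\label{E:Sobolev}
h,\ h^{\bar\beta\alpha}\ \text{and all their $z$-derivatives lie in }L^\infty_\loc(D)\cap W^{1,2}_\loc(D).
\end{equation}
In particular, $h_\xi$ is smooth on almost every slice, and its $z$-derivatives lie in $L^2_\loc(D)$. We define the \emph{horizontal lift} and the \emph{geodesic curvature} by the usual formulas:
\[
v_\xi=\xi^j\frac\partial{\partial s^j}+a_\xi^\alpha\frac\partial{\partial z^\alpha},\qquad
a^\alpha_\xi=-h_{\xi\bar\beta}h^{\bar\beta\alpha},\qquad
c_\xi(H)=h_{\xi\bar\xi}-\abs{a_\xi}_h^2\,dV .
\]
Here $h_{\xi\bar\xi}$ is a positive Radon measure and $\abs{a_\xi}_h^2\in L^1_\loc$. For a continuous map $w:D\to\CC^n$ and $X=(w,\xi)$, completing the square gives
\begin{equation}\label{E:square}
\mathcal Lh(X,\bar X)=c_\xi(H)+\abs{w-a_\xi}_h^2\,dV .
\end{equation}
Letting $w\to a_\xi$ in $L^2_\loc$, we see that $c_\xi(H)\ge0$. In the same way, on any open subset of $D$,
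\begin{equation}\label{E:equiv}
h-\eps\abs s^2\text{ is plurisubharmonic}\iff c_\xi(H)\ge\eps\abs\xi^2dV\text{ for all }\xi .
\end{equation}

\section{Strict plurisubharmonicity on pseudoconvex domains}

In this section we prove Theorem \ref{T:strict}. Let $p\in\partial\Omega\times\{s_0\}$ be the given point. Choose a ball $W$ centered at $p$ and a continuous function $\rho$ on $W$ such that $\rho-\abs x^2$ is plurisubharmonic and $D\cap W=\{\rho<0\}$. Then $\rho(p)=0$.

\subsection{Deformations near a strongly pseudoconvex point}
Fix a real function $\chi\in C^\infty_c(W)$ with $\chi(p)\neq0$. For a constant or a smooth real function $t=t(s)$, put
\[
D[t]=(D\setminus W)\cup\{x\in W:\rho<t\chi^2\}.
\]
This bounded open set agrees with $D$ outside $\supp\chi$. Since pseudoconvexity is a local property of the boundary, $D[t]$ is pseudoconvex whenever $\rho-t\chi^2$ is plurisubharmonic.

Introduce an extra variable $\tau\in\CC$. The Levi form of $\chi^2\abs\tau^2$ on a vector $(X,T)$ is at least
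\[
\abs\tau^2\mathcal L(\chi^2)(X,\bar X)-4\abs{\chi T}\abs{\tau\,\partial\chi(X)}+\abs{\chi T}^2\ge-C\abs\tau^2\abs X^2 .
\]
Hence, after multiplying $\chi$ by a small constant, $\rho-(1-\abs\tau^2)\chi^2$ is plurisubharmonic on $W\times\{\abs\tau<3\}$. Consequently
\[
\{(x,\tau):\abs\tau<2,\ x\in D[1-\abs\tau^2]\}
\]
is pseudoconvex. For constant $t$, let $h^t$ be the slicewise potential of $D[t]$. Then $h^0=h$, and $h^t\le h$ on $D$ for $0\le t\le1$. By Proposition \ref{P:psh}, for $x\in D$ the radial function $\tau\mapsto h^{1-\abs\tau^2}(x)$ is subharmonic near the closed unit disc. So $h^t(x)$ is convex in $\log(1-t)$, and
\begin{equation}\label{E:linear}
h-h^t\ge\frac{-\log(1-t)}{\log2}\,(h-h^{1/2})\ge t\,(h-h^{1/2})\qquad(0\le t\le1/2).
\end{equation}

\begin{proposition}\label{P:gap}
Each point of $\Omega\times\{s_0\}$ has a neighborhood $N\subset D$ on which $h-h^{1/2}\ge c$ for some constant $c>0$.
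\end{proposition}

We first deduce the theorem and then prove the proposition.

\subsection{Proof of Theorem \ref{T:strict}}
(i) Let $N$ and $c$ be as in Proposition \ref{P:gap}, and let $x_1=(z_1,s_1)\in N$. For a small $\delta>0$ independent of $x_1$, the function $\rho-\delta\abs{s-s_1}^2\chi^2$ is plurisubharmonic. So $D[\delta\abs{s-s_1}^2]$ is pseudoconvex, and its slicewise potential
\[
\tilde h(z,s)=h^{\delta\abs{s-s_1}^2}(z,s)
\]
is plurisubharmonic. We have $\tilde h(x_1)=h(x_1)$, and \eqref{E:linear} gives $\tilde h\le h-c\delta\abs{s-s_1}^2$ near $x_1$. Thus, for $X=(w,\xi)$ and small $r$,
\[
h(x_1)\le\frac1{2\pi}\int_0^{2\pi}\tilde h(x_1+re^{i\theta}X)\,d\theta
\le\frac1{2\pi}\int_0^{2\pi}h(x_1+re^{i\theta}X)\,d\theta-c\delta r^2\abs\xi^2 .
\]
This is the submean inequality for $h-c\delta\abs s^2$, which proves (i).

(ii) Let $\Lambda$ be a Lipschitz constant of $\varphi$. For $s,s'\in V$ we have
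\[
\{z:\varphi(z,s)<-\Lambda\abs{s-s'}\}\subset D_{s'}.
\]
By (P1) and Corollary \ref{C:convex}, $h(z,s')\le h(z,s)+C\abs{s-s'}$ locally uniformly. So $h$ is locally Lipschitz in $s$, and Lemma \ref{L:interior}(b) gives $\abs{a_\xi}\le C\abs\xi$ locally. By (i), \eqref{E:square}, \eqref{E:equiv} and (P3), for constant $X=(w,\xi)$ we get
\[
\mathcal Lh(X,\bar X)\ge\big(\eps\abs\xi^2+c\abs{w-a_\xi}^2\big)dV\ge\eps'\abs X^2dV
\]
near any given point of $\Omega\times\{s_0\}$, with $\eps'>0$. \qed

\subsection{The boundary behavior of $h$}
We now prove Proposition \ref{P:gap}. The main point is that
\begin{equation}\label{E:blowup}
h(x)\to\infty\quad\text{as }x\to p\text{ in }D.
\end{equation}
Let $W'\Subset W$ be a ball centered at $p$. On $D\cap W$ put
\[
\psi=\rho-\tfrac12\abs{x-p}^2<0,\qquad u=-\frac n{n+1}\log(-\psi).
\]
Then $u\to\infty$ at $p$, and $u$ is bounded above on $D\cap\partial W'$. Fix $s$, let $\Omega'\Subset D_s$ be as in (P4), and put $b=h_{\Omega'}$. Since $b\to\infty$ at $\partial\Omega'$, the function $u(\cdot,s)-b$ attains its maximum over $\Omega'\cap\overline{W'_s}$ at some point $z_1$, if this set is nonempty.

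If $z_1\in\partial W'_s$, the maximum is at most a constant independent of $s$ and $\Omega'$, because $b$ is bounded below by (P1). Otherwise put $\kappa=n/\big((n+1)\abs{\psi(z_1,s)}\big)$. Since $t\mapsto-\log(-t)$ is convex, $b-\kappa\psi(\cdot,s)$ has a local minimum at $z_1$. Since $\psi-\frac12\abs z^2$ is plurisubharmonic, this forces $(b_{\alpha\bar\beta}(z_1))\ge\frac\kappa2I$. Then \eqref{E:MA} gives
\[
e^{(n+1)b(z_1)}\ge(\kappa/2)^n=c(n)\,e^{(n+1)u(z_1,s)},
\]
and the maximum is again uniformly bounded. By (P2), $u\le h+C$ on $D\cap W'$, and \eqref{E:blowup} follows.

On the other hand, $p$ is an interior point of $D[1/2]$, so $h^{1/2}$ is bounded near $p$. Hence there is $z_2\in\Omega$ such that $h-h^{1/2}\ge1$ near $(z_2,s_0)$. Given $z_3\in\Omega$, choose domains $G'\Subset G\Subset\Omega$ with $z_2,z_3\in G'$. For $s$ near $s_0$ we have $G\subset D_s$, and Lemma \ref{L:interior}(c) gives $h-h^{1/2}\ge c$ on $G'\times\{s\}$, with $c$ independent of $s$. \qed

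\section{A Harnack inequality for the geodesic curvature}

\subsection{Schumacher's equation for measures}
Fix $\xi\in\CC^m$, and write
\[
f=h_\xi,\qquad A=\bar\partial_za_\xi,\qquad\Delta=h^{\bar\beta\alpha}\partial_\alpha\partial_{\bar\beta},\qquad L=\Delta-(n+1).
\]
By \eqref{E:Sobolev} we may differentiate \eqref{E:MA} once in the base direction. This gives
\begin{equation}\label{E:first}
Lf=0\quad\text{on almost every slice.}
\end{equation}
On such a slice $A^\alpha_{\bar\gamma}=-f_{;\bar\beta\bar\gamma}h^{\bar\beta\alpha}$, where the semicolon denotes covariant derivatives. The Ricci identity and the Einstein condition give
\[
h^{\bar\gamma\delta}f_{;\bar\beta\bar\gamma\delta}=(\Delta f)_{\bar\beta}-(n+1)f_{\bar\beta}=0,
\qquad
h^{\bar\gamma\delta}f_{;\bar\beta\delta\bar\gamma}=(\Delta f)_{\bar\beta}=(n+1)f_{\bar\beta}.
\]
The first identity and the definition of $A$ show that $A$ is a harmonic form with values in the tangent bundle:
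\begin{equation}\label{E:harmonic}
\bar\partial A=0,\qquad\bar\partial^*A=0 .
\end{equation}
Since $\abs{a_\xi}_h=\abs{\bar\partial_zf}_h$, the two identities together yield the Bochner formula
\begin{equation}\label{E:Bochner}
L\abs{a_\xi}_h^2=\abs{\partial_z\bar\partial_zf}_h^2+\abs A_h^2 .
\end{equation}

For $\phi\in C_c^\infty(D)$, put $L^*\phi=(h^{\bar\beta\alpha}\phi)_{\alpha\bar\beta}-(n+1)\phi$. This is a bounded Borel function defined at every point, so it can be integrated against any Radon measure.

\begin{proposition}\label{P:Schumacher}
For every $\phi\in C_c^\infty(D)$,
\[
\int L^*\phi\;dc_\xi(H)=-\int\phi\abs A_h^2\,dV .
\]
\end{proposition}

\begin{proof}
Let $h^{(\eps)}$ be the convolution of $h$, in the variable $s$ only, with a radial mollifier. It is smooth in $(z,s)$ and satisfies the lower bound in (P3). Since $h$ is subharmonic in $s$, we have $h^{(\eps)}\to h$ at \emph{every} point. All $z$-derivatives of $h^{(\eps)}$ are locally uniformly bounded, so by the Arzel\`a-Ascoli theorem they too converge at every point. By \eqref{E:Sobolev} they also converge in $W^{1,2}_\loc$.

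Define $L^*_\eps$ using $h^{(\eps)}$. Then $L_\eps^*\phi\to L^*\phi$ boundedly at every point, and also in $W^{1,2}$. Let $\nu=h_{\xi\bar\xi}=f_{\bar\xi}$. We can pass to the limit in $\int L^*_\eps\phi\,d\nu=-\int f\,(L^*_\eps\phi)_{\bar\xi}\,dV$ and obtain
\[
\int L^*\phi\,d\nu=-\int f\,L^*(\phi_{\bar\xi})\,dV-\int f\,\big((h^{\bar\beta\alpha})_{\bar\xi}\,\phi\big)_{\alpha\bar\beta}\,dV .
\]
The first integral on the right vanishes by \eqref{E:first}. In the second we integrate by parts on almost every slice and use $(h^{\bar\beta\alpha})_{\bar\xi}=-h^{\bar\beta\gamma}\bar f_{\gamma\bar\delta}h^{\bar\delta\alpha}$. The result is
\[
\int L^*\phi\,d\nu=\int\phi\abs{\partial_z\bar\partial_zf}_h^2\,dV .
\]
Now subtract \eqref{E:Bochner}, integrated against $\phi$.
\end{proof}

\begin{proposition}\label{P:Harnack}
Let $G'\Subset G$ be domains in $\CC^n$, and let $V\subset\CC^m$ be open with $G\times V\Subset D$. There are a positive measure $\lambda$ on $V$ and smooth functions $u_s\ge0$ on $G$ such that $c_\xi(H)=u_s(z)\,dV_z\,d\lambda(s)$ on $G\times V$ and
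\[
\sup_{G'}u_s\le C\inf_{G'}u_s\quad\text{for $\lambda$-almost every }s.
\]
The constant $C$ is independent of $s$ and $\xi$.
\end{proposition}

\begin{proof}
Put $\lambda=dV_s+\pi_*\big(c_\xi(H)|_{G\times V}\big)$ and write $dV_s=\theta\lambda$. Disintegrate $c_\xi(H)=\int u_s\,d\lambda(s)$, where the $u_s$ are positive measures on $G$. Apply Proposition \ref{P:Schumacher} to products $\phi_1(z)\phi_2(s)$, with $\phi_1$ in a countable dense set of test functions. For $\lambda$-almost every $s$ we obtain
\begin{equation}\label{E:slice}
Lu_s=-\theta(s)\abs A_h^2
\end{equation}
in the sense of distributions on $G$. The right side is read as zero when $\theta(s)=0$. This covers $\lambda$-almost all of the Lebesgue null set of $s$ where $A$ is undefined. The coefficients of $L$ are smooth on every slice, so $u_s$ is a smooth function.

Choose domains $G'\Subset G_1\Subset G_2\Subset G_3\Subset G$. By Lemma \ref{L:interior}(a), the following estimates are uniform in $s$ and $\xi$:
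\begin{align*}
\int_{G_3}u_s&\le C\inf_{G'}u_s,
&\theta\int_{G_2}\abs A_h^2&\le C\int_{G_3}u_s,\\
\theta\sup_{G_1}\abs A_h^2&\le C\,\theta\int_{G_2}\abs A_h^2,
&\sup_{G'}u_s&\le C\int_{G_1}u_s+C\,\theta\sup_{G_1}\abs A_h^2 .
\end{align*}
The first is the weak Harnack inequality for the supersolution $u_s$ \cite[Theorem 8.18]{GT}, applied along a chain of balls. The second follows by testing \eqref{E:slice} against a cutoff function. The third and fourth are interior estimates for the elliptic system \eqref{E:harmonic} and for \eqref{E:slice}. Combining the four proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{T:rigidity}(i)}
Using a partition of unity on $\pi(D)$, choose a continuous function $\eta\ge0$ on $D$ such that $\pi:\supp\eta\to\pi(D)$ is proper and $\eta$ is not identically zero on any slice. Set
\[
\mu_\xi=\pi_*\big(\eta\,c_\xi(H)\big).
\]
This is a Hermitian form in $\xi$. Let $(z_0,s_0)\in D$. Since $D_{s_0}$ is connected, there are $G',G$ and $V\ni s_0$ as in Proposition \ref{P:Harnack} with $z_0\in G'$ and $\supp\eta\cap\pi^{-1}(V)\subset G'\times V$. We may also assume that $\int\eta(z,s)\,dV_z$ lies between two positive constants on $V$. On $V$ we have $\mu_\xi=\big(\int\eta\,u_s\,dV_z\big)\lambda$, and this density is comparable to $u_s(z)$ for every $z\in G'$. This is the required inequality on $G'\times V$. \qed

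\section{Local triviality}

In this section we prove Theorem \ref{T:rigidity}(ii). Suppose first that $\Phi:D_{s_0}\times B\to D\cap\pi^{-1}(B)$ is a fiber-preserving biholomorphism. By (P1), $h\circ\Phi$ differs from $h(z,s_0)$ by a pluriharmonic function. So the Levi form of $h$ vanishes on the lifts $\Phi_*(\xi^j\partial/\partial s^j)$, and \eqref{E:square} gives $c_\xi(H)=0$. Hence $\mu_\xi=0$ on $B$.

Conversely, suppose that all $\mu_\xi$ vanish on $V$. By part (i), all $c_\xi(H)$ vanish on $D_V=D\cap\pi^{-1}(V)$. Write $v_j$ and $a_j$ for the lift of $\partial/\partial s^j$ and its coefficients.

\begin{proposition}\label{P:holomorphic}
The vector fields $v_j$ are holomorphic on $D_V$, the function $h$ is smooth there, and
\begin{equation}\label{E:invariance}
(n+1)\,v_jh+\partial_\alpha a_j^\alpha=0 .
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{P:Schumacher} gives $\bar\partial_za_j=0$. Polarizing the identity $c_\xi(H)=0$ gives $h_{j\bar k}=-a_j^\alpha h_{\alpha\bar k}$. Therefore
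\[
\partial_{\bar k}h_{j\bar\beta}=\partial_{\bar\beta}h_{j\bar k}=-a_j^\alpha h_{\alpha\bar\beta\bar k}\in L^1_\loc .
\]
Since $h_{j\bar\beta}\in L^2_\loc$ and $h^{\bar\beta\gamma}\in L_\loc^\infty\cap W_\loc^{1,2}$, the product rule applies to $a_j^\gamma=-h_{j\bar\beta}h^{\bar\beta\gamma}$, as one sees by mollifying $h^{\bar\beta\gamma}$. It yields
\[
\partial_{\bar k}a_j^\gamma=a_j^\alpha h_{\alpha\bar\beta\bar k}h^{\bar\beta\gamma}+h_{j\bar\beta}h^{\bar\beta\alpha}h_{\alpha\bar\delta\bar k}h^{\bar\delta\gamma}=0 .
\]
So $a_j$ is holomorphic in all variables. Next, \eqref{E:first} and \eqref{E:MA} give
\[
(n+1)h_j=-h^{\bar\beta\gamma}\big(a_j^\alpha h_{\alpha\bar\beta}\big)_\gamma=-\partial_\alpha a_j^\alpha-(n+1)a_j^\alpha h_\alpha,
\]
which is \eqref{E:invariance}. This equation and its conjugate express the $s$-derivatives of $h$ through its $z$-derivatives. By induction, all derivatives of $h$ are locally bounded. Hence $h$ agrees almost everywhere with a smooth function. Being plurisubharmonic, it agrees with it everywhere.
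\end{proof}

\begin{proposition}\label{P:flow}
The family is trivial over every ball $B\subset V$.
\end{proposition}

\begin{proof}
We may assume that $B$ is centered at $0$. For $\xi\in B$, consider
\begin{equation}\label{E:ODE}
z'(t)=\xi^ja_j(z(t),t\xi),\qquad0\le t\le1 .
\end{equation}
Let $\Phi_t$ be its local flow from a time $t_1$. It is holomorphic in $z$. By \eqref{E:invariance} and Liouville's formula,
\[
(n+1)\,h(\Phi_t(z),t\xi)+\log\abs{\det\Phi_t'(z)}^2
\]
does not depend on $t$. Applying $\partial_z\bar\partial_z$, we see that $\Phi_t$ is a local isometry between the K\"ahler-Einstein metrics.

Let $I\subset[0,1]$ be a compact interval on which at least one solution of \eqref{E:ODE} exists, and let $t_1\in I$. The set $\mathcal E$ of $z\in D_{t_1\xi}$ for which $\Phi_t(z)$ exists for all $t\in I$ is open and nonempty. Suppose that it is not the whole slice. Since the slice is connected, it contains a smooth path $\gamma$ with $\gamma([0,1))\subset\mathcal E$ and $\gamma(1)\notin\mathcal E$.

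For each $t\in I$, the path $y\mapsto\Phi_t(\gamma(y))$ has the same speed as $\gamma$. The metric of $D_{t\xi}$ is complete, so this path has a limit $z(t)\in D_{t\xi}$ as $y\to1$. By (P3), the convergence is uniform in $t$ for the Euclidean distance. Thus $(z(t),t\xi)$ is a continuous curve in $D$, and $z(t)$ is a uniform limit of solutions of \eqref{E:ODE}. It is therefore a solution, so $\gamma(1)\in\mathcal E$. This contradiction shows that $\mathcal E$ is the whole slice.

Every point of $[0,1]$ has a neighborhood $I$ as above. So all solutions exist on $[0,1]$, forward and backward. The map $(z(0),\xi)\mapsto(z(1),\xi)$ is then a bijection from $D_0\times B$ onto $D\cap\pi^{-1}(B)$. It is holomorphic because \eqref{E:ODE} is holomorphic in $(z,\xi)$.
\end{proof}

This completes the proof of Theorem \ref{T:rigidity}. It has the following consequence, which applies to every slice when $\partial D$ is of finite type.

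\begin{corollary}
Let $D$ be as in Theorem \ref{T:rigidity}. If some point of $\partial D_{s_0}$ lies on no nonconstant analytic disc in $\partial D$, then the geodesic curvature does not vanish identically near any point of $D_{s_0}$.
\end{corollary}

\begin{proof}
Otherwise there is a trivialization $\Phi$ over a ball around $s_0$, equal to the identity on $D_{s_0}$. Let $z_k\in D_{s_0}$ tend to the given boundary point. By Montel's theorem, a subsequence of the sections $s\mapsto\Phi(z_k,s)$ converges to a holomorphic map through that point. For each $s$, the points $\Phi(z_k,s)$ leave every compact subset of $D_s$. So the limit lies in $\partial D$, a contradiction.
\end{proof}

\section{Smooth families of strongly pseudoconvex domains}

In this section we prove Theorem \ref{T:criterion}. We take $s_0=0$ and $\xi=1$, and write $v_H$ and $c(H)$. Two results of Choi on smooth families with $n\ge2$ are needed.
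\begin{itemize}
\item[(C1)] The function $h$ is smooth, whether or not the total space is pseudoconvex \cite[Section 3]{Choi1}.
\item[(C2)] On each slice, $v_H$ extends continuously to the boundary and satisfies $v_H\varphi=0$ there \cite[Proposition 5.1]{Choi2}. The proof given there does not use the vanishing of $c(H)$ that is assumed elsewhere in that section.
\end{itemize}
By (C1) and Proposition \ref{P:Schumacher}, the function $c(H)\ge0$ satisfies $Lc(H)=-\abs A_h^2$ on $D_0$. The strong maximum principle leaves two possibilities. Either $c(H)>0$ on $D_0$, which is (a), or $c(H)$ and $A$ vanish identically on $D_0$. It remains to show that the second possibility is equivalent to (b).

\subsection{Vanishing curvature implies (b)}
Put $v=v_H|_{D_0}$. Its coefficients $a^\alpha$ are holomorphic, since $A=0$. By (C2) they have continuous CR boundary values, and $\varphi_s+a^\alpha\varphi_\alpha=0$ on $\partial D_0$. Differentiating this identity in the sense of distributions gives
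\[
\mathcal L\varphi(v,\bar Y)=0\quad\text{for all }Y\in T^{1,0}\partial D_0 .
\]
Together with $v\varphi=0$, this is a system of $n$ linear equations for $a$ with smooth coefficients. It is nondegenerate because $D_0$ is strongly pseudoconvex. So $a$ is smooth on $\partial D_0$, and hence on $\bar D_0$.

The complex tangent space of $\partial D$ is the Levi-orthogonal sum of $\CC v$ and $T^{1,0}\partial D_0$, and $\mathcal L\varphi(v,\bar v)\ge0$ by pseudoconvexity. A point where $\mathcal L\varphi(v,\bar v)>0$ would be a strongly pseudoconvex boundary point of $D$, and Theorem \ref{T:strict} would give $c(H)>0$. So (b) holds.

\subsection{Condition (b) implies vanishing curvature}
Put $\varphi_0=\varphi(\cdot,0)$, and extend $a$ smoothly to a neighborhood of $\bar D_0$ on which $\varphi_0$ is strictly plurisubharmonic. All sublevel sets below are taken in this neighborhood. By (b), the functions $v\varphi$ and $\mathcal L\varphi(v,\bar v)$ are smooth multiples of $\varphi_0$. Taylor's formula in $s$ therefore gives a smooth function $q$ such that, uniformly in $z$,
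\begin{equation}\label{E:second}
\varphi(z+sa(z),s)=(1+O(\abs s))\big(\varphi_0(z)+\re(s^2q(z))\big)+O(\abs s^3).
\end{equation}

We next correct $a$ so that it is holomorphic slightly beyond $D_0$. For every $N$ we have $\bar\partial a=O(r^N)$ on the pseudoconvex set $\{\varphi_0<r\}$. H\"ormander's theorem \cite{Hormander} gives a solution of $\bar\partial u=\bar\partial a$ there with $\norm u_{L^2}=O(r^N)$. The interior estimate on balls of radius comparable to $r$ gives $u=O(r^{N-n})$ on $\{\varphi_0<r/2\}$. Taking $r=\abs s$, we obtain a holomorphic map $a^{(s)}=a-u$ on $\{\varphi_0<\abs s/2\}$ with $a^{(s)}-a=O(\abs s^3)$.

By \eqref{E:second}, for a large constant $C$ and small $s$, the map $z\mapsto z+sa^{(s)}(z)$ sends
\[
\Omega_s=\{\varphi_0+\re(s^2q)<-C\abs s^3\}
\]
holomorphically into $D_s$. Fix $z\in D_0$, and let $g(\tau)$ be the value at $z$ of the potential of $\{\varphi_0+\re(\tau q)<0\}$. By (C1), $g$ is smooth near $0$. By Corollary \ref{C:convex}, $h_{\Omega_s}(z)\le g(s^2)+O(\abs s^3)$. Now (P1), together with Cauchy's estimates for $a^{(s)}-a$ near $z$, gives
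\[
h(z+sa(z),s)+\frac1{n+1}\log\abs{\det(I+sa'(z))}^2\le g(s^2)+O(\abs s^3).
\]
Average over $\abs s=r$. The determinant term is harmonic in $s$ and has mean zero, and the mean of $g(s^2)$ is $h(z,0)+O(r^4)$. Hence $r^2\mathcal Lh(v,\bar v)\le O(r^3)$ at $(z,0)$. By \eqref{E:square}, $0\le c(H)\le\mathcal Lh(v,\bar v)\le0$. This completes the proof of Theorem \ref{T:criterion}. \qed

\section{A remark on the Lipschitz condition}\label{S:example}

The two conclusions of Theorem \ref{T:strict} differ because the horizontal lift can be unbounded. The following example shows that this happens.

\begin{proposition}
There is a bounded pseudoconvex domain $D\subset\CC^2$ with a continuous plurisubharmonic defining function over the unit disc, which has the following properties. The slice $D_0$ is the unit disc, $\partial D$ is real analytic and strongly pseudoconvex near $(-1,0)$, and $h$ is not strictly plurisubharmonic near $x_0=(1/2,0)$.
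\end{proposition}

\begin{proof}
On $\{\abs z<2,\ \abs s<1\}$ define
\[
u_k=m_k^{-2}\max\big\{\log\abs{1+s(1+z)^{m_k}}^2,-1\big\},\qquad u=\sum_ku_k,
\]
where the positive integers $m_k$ will be chosen inductively. Since $\abs{u_k}\le3/m_k$, we may assume that $u$ is continuous and plurisubharmonic with $\abs u\le1$. Let $D$ be the component of $\{\abs z^2e^{\abs s^2+u}<1\}$ containing $\{z=0\}$. We have $u(z,0)=0$, and $u$ is pluriharmonic for $\abs{1+z}<1/4$. So $D_0$ is the unit disc. Near $(-1,0)$ the boundary is $\{\log\abs z^2+\abs s^2+u=0\}$, which is real analytic and strongly pseudoconvex.

Let $h^{(k)}$ be the potential obtained by using $u_1+\dots+u_k$ in place of $u$. For $\abs s$ small, this partial sum equals $2\re F_k$, where $F_k=\sum_{j\le k}m_j^{-2}\log(1+s(1+z)^{m_j})$. The coordinate $\zeta=ze^{F_k}$ maps the slice onto $\{\abs\zeta^2<e^{-\abs s^2}\}$. Therefore
\[
h^{(k)}=\tfrac12\abs s^2-\log\big(1-\abs\zeta^2e^{\abs s^2}\big)+\log\abs{\partial\zeta/\partial z}.
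\]
At $x_0$, the vector $X_k=\big(-\frac12\sum_{j\le k}m_j^{-2}(3/2)^{m_j},\,1\big)$ annihilates $\zeta$, and so $\mathcal Lh^{(k)}(X_k,\bar X_k)=5/6$. Choose $m_k$ so large that $\abs{X_k}\ge k$. Then $h^{(k)}-\abs x^2/k^2$ strictly violates the submean inequality on a circle $\Gamma_k$ centered at $x_0$, of radius less than $1/k$.

If $\sum_{j>k}3/m_j\le\delta$, the slices of $D$ over small $s$ contain $\{\abs\zeta^2<e^{-\abs s^2-\delta}\}$. By (P1), $h\le h^{(k)}+O(\delta)$ on $\Gamma_k$, while $h(x_0)=h^{(k)}(x_0)$. So if the later $m_j$ are large enough, $h-\abs x^2/k^2$ also violates the submean inequality on $\Gamma_k$. Doing this for every $k$ proves the proposition.
\end{proof}

Smoothly bounded pseudoconvex domains need not have plurisubharmonic defining functions. Theorem \ref{T:strict}(i) and Theorem \ref{T:rigidity} apply to them, but our argument does not decide the following point.

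\begin{question}
Does the conclusion of Theorem \ref{T:strict}(ii) hold whenever $\partial D$ is smooth, even if the slices are weakly pseudoconvex and have no plurisubharmonic defining function?
\end{question}

\end{document}
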